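\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[subsection]{Example}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\dfn}{\textbf}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\B}{\mathbb B_\infty}
\newcommand{\T}{\mathbb T}
\newcommand{\Mt}{\mathbb M_2}
\newcommand{\HF}{H\underline{\F_2}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[A structure theorem without finiteness hypotheses]{A Structure Theorem for $RO(C_2)$-graded Cohomology without Finiteness Hypotheses}
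\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a structure theorem for the $RO(C_2)$-graded Bredon cohomology of an arbitrary $C_2$-CW complex with constant $\underline{\F_2}$-coefficients. As a module over the cohomology of a point, it is a direct sum of shifted cohomologies of representation spheres and antipodal spheres, where the spheres may have infinite dimension. The multiplicities are unique, and we determine exactly which ones occur. For an arbitrary genuine $C_2$-spectrum there is a direct product decomposition. We also give a structure theorem for locally finite $C_p$-CW complexes at every prime, with $p$-adic or mod $p$ coefficients, and show that local finiteness cannot be dropped when $p$ is odd.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The mod $2$ singular cohomology of a space is a sum of copies of $\F_2$, however large the space is. Its $C_2$-equivariant counterpart, $RO(C_2)$-graded cohomology with coefficients in $\underline{\F_2}$, takes values in modules over a non-Noetherian ring $\Mt$. Nevertheless, May \cite{M} proved that the cohomology of a \emph{finite} $C_2$-CW complex is a sum of shifts of $\Mt$ and of the cohomologies $\A_n$ of the antipodal spheres. She showed that this fails for infinite complexes and left their structure open. In this paper we remove the finiteness hypothesis altogether.

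Let $\A_\infty$ be the cohomology of the infinite antipodal sphere, and let $\B$ be the reduced cohomology of the infinite sign sphere $S^{\infty,\infty}$. Both appear in \cite{M} as counterexamples. We will show that nothing else is needed. For \emph{every} based $C_2$-CW complex $X$,
\[
\tilde H^{*,*}(X;\underline{\F_2})\cong(\oplus_i\Sigma^{p_i,q_i}\Mt)\oplus(\oplus_j\Sigma^{r_j,0}\A_{n_j})\oplus(\oplus_k\Sigma^{s_k,0}\B)
\]
with $0\le q_i\le p_i$, $0\le r_j$, $0\le s_k$ and $0\le n_j\le\infty$. The multiplicities are invariants of $X$, and we characterize the families of multiplicities that occur. The decomposition lifts to the function spectrum $F(X,\HF)$. Moreover, $X$ has the same cohomology module as a wedge of spheres of these kinds.

One might expect this to follow from a splitting of $X\wedge\HF$, since such a splitting exists in the finite case. We will see that it does not exist in general, even for countable $X$. One might also hope to replace $X$ by a spectrum. Then the direct sum decomposition fails, but we prove that the cohomology of \emph{every} genuine $C_2$-spectrum is a direct product of modules from a slightly longer list.

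The closest earlier work is that of Dugger, Hazel and May \cite{DHM}. They classify compact $\HF$-modules, and they also split bounded below complexes of finitely generated projective $\underline{\F_2}$-modules. The latter result in substance covers locally finite complexes, so what is new here is the case of infinitely many cells in a dimension. Hogle and May \cite{HM} extended Kronholm's freeness theorem \cite{K} to finite type $\operatorname{Rep}(C_2)$-complexes and showed that it fails in general. We find what replaces it. On the algebraic side, the indecomposable complexes over derived-discrete algebras are described in \cite{ALPP}, but a large complex need not be a sum of indecomposables.

May also anticipated structure theorems for integer coefficients and for the groups $C_p$. Grevstad and May \cite{GM} have since shown that compact $H\underline{\F_p}$-modules are wild for $p$ odd, and they leave open whether cohomology has a meaningful structure theorem at odd primes. We give one for locally finite complexes. The point is that the chains on a space lift to the $p$-adic integers, where a classification of Bennett-Tennenhaus \cite{BT} turns out to apply. The summands are indexed by strings and bands. We show that for $p$ odd the bands are really needed, and so is local finiteness.

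\subsection{Proof sketch}
An $\HF$-module is determined by its homotopy in two adjacent weights, together with multiplication by $\rho$ and $\tau$ between them. These data form an infinite zigzag of vector spaces. This is a quiver version of the comparison with sheaves on $\mathbb P^1$ that is credited to Wilson in \cite{DHM}. Infinite zigzags split into intervals when the spaces are finite-dimensional \cite{Bo} or the arrows eventually point outward \cite{GS}, but not in general. We use the weights $-2$ and $-1$. There $\tau$ is surjective on the cohomology of any space, and this allows us to build a basis one vertex at a time, in the spirit of Webb's theorem on graded $k[x]$-modules \cite{W}. For spectra we use instead that cohomology is a linear dual. We prove that the dual of any zigzag is a product of intervals, an analogue of the Harrison--Hulanicki description of compact abelian groups \cite[\S47]{Fu}.

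\subsection{Organization of the paper}
Section \ref{prelim} fixes notation, and Section \ref{tools} translates $\HF$-modules into zigzags. Section \ref{zigzags} contains the algebra needed for the main theorem, which is proved in Section \ref{main}. Section \ref{apps} gives applications. Section \ref{odd} treats other primes and coefficients. Appendix \ref{products} proves a proposition stated in Section \ref{zigzags}.

\section{Preliminaries}\label{prelim}

We follow the notation of \cite{M}. Thus $S^{p,q}$ is the representation sphere of topological dimension $p$ and weight $q$, and the coefficients $\underline{\F_2}$ are usually suppressed. The ring $\Mt=H^{*,*}(pt)$ has a basis consisting of
\[
\rho^a\tau^b\in\Mt^{a,\,a+b}\qquad\text{and}\qquad \frac{\theta}{\rho^a\tau^b}\in\Mt^{-a,\,-a-b-2}\qquad(a,b\ge0).
\]
In particular $\Mt$ vanishes in weight $-1$. We put $\T=\F_2[\tau^{\pm1},\rho^{\pm1}]$ and recall that $\rho^{-1}\Mt=\F_2[\tau,\rho^{\pm1}]$.

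We write $V^*$ for the linear dual of a vector space $V$. If $\dim V=\kappa$, we write $\kappa^*$ for $\dim V^*$. So $\kappa^*=\kappa$ for finite $\kappa$, and $\kappa^*=2^\kappa$ otherwise.

\subsection{Standard spheres}
Let $S^n_a$ be the antipodal $n$-sphere for $0\le n\le\infty$, and let $S^{\infty,\infty}=\bigcup_nS^{n,n}$. By \cite[Sections 3 and 5]{M}, the cohomologies $\A_n=H^{*,*}(S^n_a)$ and $\B=\tilde H^{*,*}(S^{\infty,\infty})$ are
\[
\A_n=\F_2[\tau^{\pm1},\rho]/(\rho^{n+1}),\qquad \A_\infty=\F_2[\tau^{\pm1},\rho],\qquad \B=\Sigma^{0,-1}(\T/\rho^{-1}\Mt).
\]
The \dfn{standard spheres} are the based complexes
\[
S^{p,q}\ \ (0\le q\le p),\qquad S^{r,0}\wedge {S^n_a}_+\ \ (r\ge0,\ 0\le n\le\infty),\qquad S^{r,0}\wedge S^{\infty,\infty}\ \ (r\ge0).
\]

\subsection{Modules and duality}
For an $\HF$-module $M$ we write $M^{p,q}=\pi_{-p,-q}M$. Let $M^\vee$ be the module of $\HF$-linear maps from $M$ to $\HF$. For a spectrum $X$ we have $(X\wedge\HF)^\vee=F(X,\HF)$, whose homotopy is the cohomology of $X$. The next lemma is a form of the self-duality of $\HF$ \cite{Ri,HMZ}.

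\begin{lemma}\label{duality}
Evaluation into $\Mt^{0,-2}=\F_2\{\theta\}$ gives isomorphisms $(M^\vee)^{p,q}\cong(M^{-p,-q-2})^*$, compatible with the action of $\Mt$.
\end{lemma}

\begin{proof}
Both sides are cohomological functors of $M$ taking wedges to products. The basis of $\Mt$ above shows that the pairing is perfect for $M=S^{a,b}\wedge\HF$. These modules generate, since bigraded homotopy detects equivalences.
\end{proof}

\section{Computational tools}\label{tools}

A \dfn{zigzag} $Z$ consists of $\F_2$-vector spaces $Z_i$ for $i\in\Z$ and, for each $i$, one linear map between $Z_i$ and $Z_{i+1}$. The directions of the maps are fixed in advance. The dual zigzag $Z^*$ has the opposite directions. For a nonempty interval $I\subseteq\Z$, the \dfn{interval zigzag} $\F_I$ is $\F_2$ on $I$ and zero elsewhere, with identity maps inside $I$. We allow infinite endpoints in the notation $[s,t]$. The restriction of any zigzag to a finite \dfn{window} $[-n,n]$ is a direct sum of interval zigzags with unique multiplicities. This is Gabriel's theorem, which holds for spaces of any dimension by \cite{RT}.

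To an $\HF$-module $M$ we attach the zigzag $Z(M)$ with
\[
Z_{2p}=M^{p,-1},\qquad Z_{2p+1}=M^{p,-2},\qquad Z_{2p}\xleftarrow{\ \tau\ }Z_{2p+1}\xrightarrow{\ \rho\ }Z_{2p+2}.
\]
It depends only on the $\Mt$-module $M^{*,*}$, and it takes wedges to sums and products to products.

\begin{prop}\label{dictionary}
Every zigzag with these directions is isomorphic to some $Z(M)$. If $Z(M)\cong Z(M')$, then $M\simeq M'$ as $\HF$-modules.
\end{prop}

\begin{proof}
First suppose $Z(C)=0$. The cofiber sequence ${C_2}_+\to S^{0,0}\to S^{1,1}$ gives a long exact sequence relating $\rho\colon C^{*,q}\to C^{*+1,q+1}$ to the underlying homotopy of $C$. Taking $q=-2$ shows that the underlying homotopy vanishes. Then $\rho$ is bijective in every weight, so $C^{*,*}=0$ and $C\simeq *$. Hence a map inducing an isomorphism of zigzags is an equivalence.

Let $P_{p,q}=S^{-p,-q}\wedge\HF$, which represents $M\mapsto M^{p,q}$. We have $Z(P_{p,-1})=\F_{[2p,2p]}$ and $Z(P_{p,-2})=\F_{[2p,2p+2]}$. These zigzags represent evaluation at $2p$ and at $2p+1$. So if $W$ is a wedge of such modules, homotopy classes of module maps $W\to M$ correspond bijectively to maps $Z(W)\to Z(M)$.

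Given $Z$, choose bases of all the $Z_i$. They determine such a wedge $W_0$ and a surjection $Z(W_0)\to Z$ that is bijective at odd vertices. The kernel is supported at even vertices, so it is $Z(W_1)$ for a wedge $W_1$ of modules $P_{p,-1}$. The cofiber $C$ of the corresponding map $W_1\to W_0$ has $Z(C)\cong Z$. If also $Z\cong Z(M)$, the corresponding map $W_0\to M$ is null on $W_1$. It extends to a map $C\to M$ inducing an isomorphism of zigzags. Thus every such $M$ is equivalent to $C$.
\end{proof}

Reading off the weights $-1$ and $-2$ gives Table \ref{table}. Every interval occurs in it exactly once. Each module in the table is the homotopy of an $\HF$-module. For the first four rows use suspensions of $\HF$ and function spectra, and for the others use localizations of $\HF$ and their cofibers. We write $E_I$ for the $\HF$-module with $Z(E_I)=\F_I$.

\begin{table}[ht]
\[
\begin{array}{ll|l}
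\text{module}&&\text{interval}\\ \hline
\Sigma^{p,q}\Mt& q\ge0&[2(p-q)+1,\ 2p+1]\\
\Sigma^{r,0}\A_n& 0\le n\le\infty&[2r,\ 2(r+n)+1]\\
\Sigma^{r,0}\B&&[2r+1,\ \infty]\\
\Sigma^{p,q}\Mt& q<0&[2p,\ 2(p-q-1)]\\
\Sigma^{r,0}(\T/\A_\infty)&&[-\infty,\ 2r-1]\\
\Sigma^{r,0}\rho^{-1}\Mt&&[-\infty,\ 2r-2]\\
\T&&[-\infty,\ \infty]\\
\Sigma^{r,0}\rho^{-1}\Mt/(\tau^n)&1\le n<\infty&[2(r-n)-1,\ 2r-2]
\end{array}
\]
\caption{Modules with interval zigzags.}\label{table}
\end{table}

Call $[s,t]$ \dfn{standard} if $s\ge0$ and $t$ is odd or infinite. The first three rows show that the standard intervals correspond bijectively to the standard spheres. We write $S_I$ for the sphere with $F(S_I,\HF)\simeq E_I$.

We also need a zigzag for homology. Let $Y(M)$ have $Y_{2p}=M^{-p,-1}$ and $Y_{2p+1}=M^{-p,0}$, again with maps $\tau$ and $\rho$. Lemma \ref{duality} gives
\[
Z(M^\vee)\cong Y(M)^*.
\]
Since $Y_i(M)=Z_{1-i}(S^{0,1}\wedge M)$, Proposition \ref{dictionary} holds for $Y$ as well. Note that $Y(S_I\wedge\HF)$ is the interval zigzag on $I$, because its dual is.

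The next lemma is all that the direct sum decomposition uses about spaces.

\begin{lemma}\label{space}
Let $X$ be a based $C_2$-CW complex. Then $\tilde H^{p,-2}(X)$ and $\tilde H^{p,-1}(X)$ vanish for $p<0$, and $\tau\colon\tilde H^{p,-2}(X)\to\tilde H^{p,-1}(X)$ is surjective for all $p$.
\end{lemma}

\begin{proof}
We use induction over skeleta and the Milnor sequence three times. First, the vanishing holds for both orbits, so it holds for $X$. Second, $\Mt$ vanishes in weight $-1$, so $\tilde H^{*,-1}(X^{C_2})=0$. Third, $\tau$ acts bijectively on $\A_0$, and hence on $\tilde H^{*,*}(X/X^{C_2})$. Therefore
\[
\tilde H^{p,-2}(X/X^{C_2})\xrightarrow{\ \tau\ }\tilde H^{p,-1}(X/X^{C_2})\longrightarrow\tilde H^{p,-1}(X)
\]
is a composite of bijections. It factors through the map in the statement.
\end{proof}

\section{Zigzags and their duals}\label{zigzags}

Let $V$ have an exhaustive increasing filtration $D_t$ indexed by a well-ordered set, and put $\gr_tV=D_t/D_{<t}$. The \dfn{level} of a nonzero vector is the least $t$ for which it lies in $D_t$. An \dfn{adapted basis} is a family whose members of level $t$ give a basis of $\gr_tV$ for each $t$. By transfinite induction, the members of level at most $t$ then form a basis of $D_t$. Given a second such filtration $D'_s$, put
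\[
\gr_{s,t}V=\frac{D'_s\cap D_t}{D'_{<s}\cap D_t+D'_s\cap D_{<t}}\cong\gr_t\gr'_sV\cong\gr'_s\gr_tV.
\]
Lifting bases of all the $\gr_{s,t}V$ gives a basis adapted to both filtrations.

A \dfn{thread} in a zigzag $Z$ is a sequence of vectors at consecutive vertices that is compatible with the maps. For $t\ge i$, let $D_tZ_i$ consist of the vectors joined by a thread to $0\in Z_{t+1}$. Put $D_tZ_i=0$ for $t<i$ and $D_\infty Z_i=Z_i$. This is a well-ordered increasing filtration of $Z_i$. Its mirror image $D'_sZ_i$ is defined by threads to $0\in Z_{s-1}$, and it increases as $s$ runs from $i$ to $-\infty$.

Let $N_s$ be the kernel of $Z_s\to Z_{s-1}$ or the cokernel of $Z_{s-1}\to Z_s$, according to the direction of the map. Give it the filtration induced by $D$. Define $N'_t$ in the mirror image way.

\begin{lemma}\label{sum}
Suppose there is a vertex $c$ such that every map of $Z$ pointing toward $c$ is surjective. Then $Z$ is a direct sum of interval zigzags. In any such decomposition, the multiplicity of $\F_{[s,t]}$ is
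\[
\dim\gr_{s,t}Z_c\ \text{ if }s\le c\le t,\qquad\dim\gr_tN_s\ \text{ if }c<s,\qquad\dim\gr'_sN'_t\ \text{ if }t<c.
\]
\end{lemma}

\begin{proof}
Choose a basis of $Z_c$ adapted to both $D$ and $D'$. Suppose $i\ge c$ and that we have a basis of $Z_i$ adapted to $D$. We construct one for $Z_{i+1}$.
\begin{enumerate}
\item Suppose the map is $f\colon Z_i\to Z_{i+1}$. Then $f^{-1}(D_tZ_{i+1})=D_tZ_i$ for all $t\ge i$. So the basis vectors of level $i$ span $\ker f$, and $f$ is injective on $\gr_t$ for $t>i$. The images of the other basis vectors therefore extend to an adapted basis of $Z_{i+1}$.
\item Suppose the map is $g\colon Z_{i+1}\to Z_i$. Then $g(D_tZ_{i+1})=D_tZ_i$ for all $t$. For finite $t$ this is the definition, and for $t=\infty$ it is the hypothesis. Hence $0\to\gr_t\ker g\to\gr_tZ_{i+1}\to\gr_tZ_i\to0$ is exact. Lift each basis vector to a vector of the same level, and add an adapted basis of $\ker g$.
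\end{enumerate}
Proceed in the same way to the left of $c$, using $D'$. Every map now sends some basis vectors to zero and the others to distinct basis vectors. So $Z$ is a sum of interval zigzags.

Any summand $\F_{[s,t]}$ inherits the hypothesis. If $c\le t<\infty$, this forces the map between $t$ and $t+1$ to point to the right. Thus for $t\ge c$ the generators of $\F_{[s,t]}$ have $D$-level $t$, and symmetrically for $s\le c$ they have $D'$-level $s$. The formulas follow, because all the constructions commute with direct sums.
\end{proof}

We next compute these multiplicities when $Z$ is a dual.

\begin{lemma}\label{colimit}
Let $V^0\supseteq V^1\supseteq\cdots$ be vector spaces and let $\kappa=\min_n\dim V^n$. Then $\colim_n(V^n)^*$ has dimension $\kappa^*$.
\end{lemma}

\begin{proof}
We may assume every $V^n$ has dimension $\kappa$. If $\kappa$ is finite, the chain is constant. Otherwise, order the pairs $(n,\alpha)$ with $n\ge0$ and $\alpha<\kappa$ in order type $\kappa$, and recursively choose linearly independent vectors $e_{n,\alpha}\in V^n$. To each $f\in\F_2^{\kappa}$ assign a functional on $V^0$ with $e_{n,\alpha}\mapsto f(\alpha)$, linearly in $f$. For $f\ne0$ this functional is nonzero on every $V^n$. So the colimit has dimension at least $\kappa^*$. It is also a quotient of $(V^0)^*$.
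\end{proof}

Now let $V$ have two decreasing filtrations $V=U_0\supseteq U_1\supseteq\cdots$ and $V=U'_0\supseteq U'_1\supseteq\cdots$. Filter $V^*$ by $D_t=U_{t+1}^\perp$ and $D_\infty=V^*$, and define $D'$ similarly. For finite $s$ and $t$ put
\begin{align*}
V^n_{s,t}&=\frac{U'_s\cap U_t}{U'_{s+1}\cap U_t+U'_s\cap U_{t+1}},&
V^n_{s,\infty}&=\frac{U'_s\cap U_n}{U'_{s+1}\cap U_n},\\
V^n_{\infty,t}&=\frac{U'_n\cap U_t}{U'_n\cap U_{t+1}},&
V^n_{\infty,\infty}&=U'_n\cap U_n.
\end{align*}
Each of these is a decreasing chain in $n$. For $s,t\le\infty$, define $\kappa_{s,t}(V)=\min_n\dim V^n_{s,t}$.

\begin{lemma}\label{count}
We have $\dim\gr_{s,t}V^*=\kappa_{s,t}(V)^*$. Moreover, let $B$ have a basis with $\kappa_{s,t}(V)$ vectors of type $(s,t)$ for all $s,t\le\infty$. Let $U'_uB$ be spanned by the vectors with $s\ge u$, and $U_uB$ by those with $t\ge u$. Then $\kappa_{s,t}(B)=\kappa_{s,t}(V)$.
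\end{lemma}

\begin{proof}
Taking annihilators exchanges finite sums and intersections. This gives $\gr_{s,t}V^*\cong\colim_n(V^n_{s,t})^*$, so the first claim follows from Lemma \ref{colimit}.

Write $\kappa_{s,t}=\kappa_{s,t}(V)$. The dimension of $B^n_{s,t}$ is $\sum\kappa_{s',t'}$, where $(s',t')$ is obtained from $(s,t)$ by replacing each infinite coordinate by any value in $[n,\infty]$. Take $n$ so large that $\dim V^n_{s,t}=\kappa_{s,t}$. Consider a term with $(s',t')\ne(s,t)$, and let $m\ge n$ be the least new coordinate. For large $N$, the space $V^N_{s',t'}$ is a subquotient of $V^m_{s,t}/V^{m+1}_{s,t}$. So this term vanishes if $\kappa_{s,t}$ is finite, and it is at most $\kappa_{s,t}$ in any case. As the sum is countable, it equals $\kappa_{s,t}$.
\end{proof}

The case of one filtration is included by taking $U'_1=0$. There we have $\kappa_t=\dim U_t/U_{t+1}$ and $\kappa_\infty=\min_n\dim U_n$.

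\begin{prop}\label{dual}
Suppose $Z=Y^*$ satisfies the hypothesis of Lemma \ref{sum}. Then there are cardinals $\kappa_I$ such that $\F_I$ has multiplicity $\kappa_I^*$ in $Z$ and $Z\cong B^*$, where $B$ is the direct sum of $\kappa_I$ copies of $\F_I$ for each $I$. In particular, $Z$ is a direct product of interval zigzags.
\end{prop}

\begin{proof}
For $t\ge i$, let $U_tY_i$ consist of the vectors joined by a thread to some vector of $Y_t$. Annihilators exchange images and preimages, so induction on $t-i$ gives $D_tZ_i=(U_{t+1}Y_i)^\perp$. The mirror image statement holds for $D'$. After reindexing, the filtered spaces $Z_c$, $N_s$ and $N'_t$ are therefore the duals of the corresponding filtered spaces of $Y$, in the sense of Lemma \ref{count}. Let $\kappa_I=\kappa_I(Y)$ be the cardinals that lemma provides. By Lemma \ref{sum}, the multiplicity of $\F_I$ in $Z$ is $\kappa_I^*$.

Each $I$ with $\kappa_I\ne0$ thus occurs in $Z$, so its interval zigzag satisfies the hypothesis of Lemma \ref{sum}. Hence so does the product $B^*$. The filtered spaces attached to $B$ have bases as in Lemma \ref{count}, which gives $\kappa_I(B)=\kappa_I(Y)$. So $B^*$ and $Z$ are sums of interval zigzags with the same multiplicities.
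\end{proof}

The last assertion needs no hypothesis. We prove this in Appendix \ref{products}.

\begin{prop}\label{product}
The dual of any zigzag is a direct product of interval zigzags.
\end{prop}

\section{The main theorem}\label{main}

\begin{thm}\label{main thm}
Let $X$ be any based $C_2$-CW complex.
\begin{enumerate}
\item There is an isomorphism of $\Mt$-modules
\[
\tilde H^{*,*}(X;\underline{\F_2})\cong(\oplus_i\Sigma^{p_i,q_i}\Mt)\oplus(\oplus_j\Sigma^{r_j,0}\A_{n_j})\oplus(\oplus_k\Sigma^{s_k,0}\B)
\]
with $0\le q_i\le p_i$, $0\le r_j$, $0\le s_k$ and $0\le n_j\le\infty$. The number of copies of each summand is uniquely determined.
\item The $\HF$-module $F(X,\HF)$ is the wedge of the corresponding modules $F(S_I,\HF)$.
\item There is a wedge $W$ of standard spheres with $F(X,\HF)\simeq F(W,\HF)$. So $\tilde H^{*,*}(X)$ is also a direct product of modules of the kinds in (1).
\item Index the summands by standard intervals $[s,t]$. A family of cardinals $m_{s,t}$ is the family of multiplicities of some $X$ if and only if $m_{s,t}=\kappa_{s,t}^*$ for cardinals $\kappa_{s,t}$ satisfying
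\[
\kappa_{s,\infty}\ \ge\ \min_u\sum_{u\le t<\infty}\kappa_{s,t}\qquad\text{for every }s\ge0.
\]
\end{enumerate}
\end{thm}

\begin{proof}
Let $Z=Z(F(X,\HF))$. By Lemma \ref{space}, $Z_i=0$ for $i<0$ and every map pointing to the left is surjective. So Lemma \ref{sum} applies with $c=-1$, and $Z$ is a sum of interval zigzags $\F_{[s,t]}$ with unique multiplicities. Each has $s\ge0$. None has $t$ even, since then $\tau\colon Z_{t+1}\to Z_t$ would not be surjective. So all the intervals are standard. Proposition \ref{dictionary} now gives (2), and taking homotopy gives the isomorphism in (1). Any decomposition as in (1) induces one of $Z$, which proves uniqueness.

Next, $Z$ is the dual of $Y(X\wedge\HF)$. Take $\kappa_I$ and $B$ from Proposition \ref{dual}, and let $W$ be the wedge of $\kappa_I$ copies of $S_I$ for each standard $I$. Then $Y(W\wedge\HF)\cong B$, so $Z(F(W,\HF))\cong B^*\cong Z$. Proposition \ref{dictionary} gives (3).

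Finally, consider the sum $B$ formed from an arbitrary family $\kappa_{s,t}$. Its invariants are $\kappa_{s,t}(B)=\kappa_{s,t}$ for finite $t$, and
\[
\kappa_{s,\infty}(B)=\kappa_{s,\infty}+\min_u\sum_{u\le t<\infty}\kappa_{s,t}.
\]
The minimum on the right is either zero or infinite. So the inequality in (4) holds exactly when $\kappa_{s,\infty}(B)=\kappa_{s,\infty}$. The family attached to $X$ has this property by the proof of Proposition \ref{dual}. Conversely, if a family has this property, the corresponding wedge $W$ has multiplicities $\kappa_{s,t}^*$.
\end{proof}

For finite $X$ the zigzag has finite total dimension, and we recover \cite[Theorem 5.1]{M}. We now allow arbitrary spectra.

\begin{thm}\label{spectra}
For every $\HF$-module $M$, the dual $M^\vee$ is a product of modules $E_I$. For every genuine $C_2$-spectrum $X$, the $\Mt$-module $H^{*,*}(X)$ is a direct product of shifts of
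\[
\Mt,\qquad\A_n\ \ (0\le n\le\infty),\qquad\B,\qquad\T/\A_\infty,\qquad\rho^{-1}\Mt,\qquad\T.
\]
\end{thm}

\begin{proof}
Since $Z(M^\vee)=Y(M)^*$, the first statement follows from Propositions \ref{product} and \ref{dictionary}. It remains to exclude the last row of Table \ref{table} when $M=X\wedge\HF$.

Suppose an interval $I$ from that row gives a factor of $Y(M)^*$. Decompose $Y(M)$ on a window containing $I$ in its interior. By uniqueness on the window, $I$ occurs in this decomposition. That summand vanishes at both ends of the window, so it extends by zero to a summand of $Y(M)$. Hence $M$ has a wedge summand $E$ with $E^\vee\simeq E_I$. By Lemma \ref{duality}, $\rho$ acts bijectively and $\tau$ acts nilpotently on $E^{*,*}\ne0$. So $\rho^{-1}H_{*,*}(X)$ has $\tau$-torsion.

However, the $\rho$-localized cohomology of a finite complex has no $\tau$-torsion \cite[Lemma 4.3]{M}. By Spanier--Whitehead duality the same holds for the homology of a finite spectrum. It then holds for $X$ by passage to filtered colimits, a contradiction.
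\end{proof}

\begin{example}
The product in Theorem \ref{spectra} cannot be replaced by a sum. Let $X=\bigvee_{n\ge1}S^{0,-n}$, whose zigzag is $Z=\prod_n\F_{[0,2n-2]}$. Let $U_t\subseteq Z_0$ consist of the vectors joined by a thread to the vertex $t$. Then $\bigcap_tU_t=0$, and each $U_t/U_{t+1}$ has dimension at most one. If $Z$ were a sum of interval zigzags, $Z_0$ would have a basis containing a basis of every $U_t$. Such a basis would be countable, whereas $Z_0=\prod_n\F_2$ is uncountable.
\end{example}

\section{Applications}\label{apps}

\subsection{Computational applications}
Infinite-dimensional spheres can appear in the cohomology of a wedge of finite ones.

\begin{example}
The sphere $S^{n,n}$ has interval $[1,2n+1]$. So $X=\bigvee_{n\ge0}S^{n,n}$ has $\kappa_{1,\infty}=\aleph_0$, and
\[
\tilde H^{*,*}(X)=\prod_n\Sigma^{n,n}\Mt\cong\Big(\bigoplus_n\Sigma^{n,n}\Mt\Big)\oplus\bigoplus_{2^{\aleph_0}}\B.
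\]
\end{example}

Recall that a $\operatorname{Rep}(C_2)$-complex is built from fixed points by attaching disks of representations. A finite one has free cohomology \cite{K,HM}. In general, summands like those in the example are the only obstruction to freeness.

\begin{cor}
The cohomology of any $\operatorname{Rep}(C_2)$-complex $X$ is the direct sum of a free $\Mt$-module and shifted copies of $\B$.
\end{cor}

\begin{proof}
For a finite subcomplex, the cohomology is free on generators of nonnegative weight. So $\rho\colon H^{*,-2}\to H^{*+1,-1}$ is surjective. By Lemma \ref{duality}, this says that $\rho\colon H_{*+1,1}\to H_{*,0}$ is injective. Injectivity passes to the colimit over finite subcomplexes, so both statements hold for $X$. The first fails for every shift of $\A_n$ with $0\le n\le\infty$. Now apply Theorem \ref{main thm} to $X_+$.
\end{proof}

\subsection{Spectrum level splitting}
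May's splitting of $X\wedge\HF$ survives if either half of the finiteness hypothesis is kept. The locally finite case can also be obtained from \cite{DHM}.

\begin{cor}
Let $X$ be a based $C_2$-CW complex that is finite-dimensional or locally finite. Then $X\wedge\HF\simeq W\wedge\HF$ for a wedge $W$ of standard spheres.
\end{cor}

\begin{proof}
Let $Y=Y(X\wedge\HF)$. In the first case $Y$ is supported in a window, so it is a sum of interval zigzags. In the second case each $Y_i$ is finite-dimensional, and we decompose $Y$ by dualizing the decomposition of $Y^*$. In both cases the intervals occur in $Y^*$, so they are standard. Apply Proposition \ref{dictionary} for $Y$.
\end{proof}

\begin{example}
Without either hypothesis the splitting fails. Let $X$ be the union of the spheres $S^n_a$ for $n\ge1$, glued along a common orbit $S^0_a$. The homology of $S^n_a$ is the dual of $\A_n$. It occupies topological dimensions $0$ through $n$, and its part in dimension $0$ is the homology of $S^0_a$. So $H_{*,*}(X)$ is the sum of these modules amalgamated along dimension $0$. It follows that $J=\bigcap_k\rho^kH_{*,*}(X)$ is exactly the part in dimension $0$. Thus $J\ne0$ and $\rho J=0$.

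Suppose $H_{*,*}(X)$ were a sum of homologies of standard spheres. Only antipodal spheres could occur, because $\tau$ acts bijectively. Then $J$ would be the sum of the terms coming from $S^\infty_a$, and so $\rho J=J$. This is a contradiction.
\end{example}

\section{Other primes and coefficients}\label{odd}

In this section $p$ is any prime, $G=C_p$ has generator $\gamma$, and $\Z_p$ is the ring of $p$-adic integers. Consider the modules $F=\Z_p[G]$ and $E=\Z_p$. Let $\delta=\gamma-1\colon F\to F$, let $\varepsilon\colon F\to E$ be the augmentation, and let $\eta\colon E\to F$ send $1$ to the norm element $N$. Then
\[
\eta\varepsilon=N,\qquad\varepsilon\eta=p,\qquad\varepsilon\delta=0,\qquad\delta\eta=0.
\]
A \dfn{twisted letter} is a map $\delta^n$ with $n\ge1$. An \dfn{untwisted letter} is a nonempty alternating composite of $\varepsilon$ and $\eta$.

Take a graph that is a path, possibly infinite, or a cycle. Label each vertex by $F$ or $E$ and by an integer degree, with finitely many vertices in each degree. Require each edge to join consecutive degrees, and label it by a letter from the upper module to the lower one. Where two edges meet, require one letter to be twisted and the other untwisted. The sum of the modules, with the sum of the letters as differential, is a chain complex.

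A path gives a \dfn{string}. For a \dfn{band}, start with a cycle that is not a repetition of a shorter one, and take $m$ copies of each module. Then multiply one letter by a matrix in $GL_m(\Z_p)$ whose reduction makes $\F_p^m$ an indecomposable $\F_p[T]$-module.

The homotopy category of $H\underline{\Z_p}$-modules is the derived category of $\underline{\Z_p}$-modules, and $X\wedge H\underline{\Z_p}$ corresponds to the cellular chain complex of $X$ \cite{SS,Z}. Here $F$ and $E$ correspond to the projective modules of the two orbits. So a string or band $P$ defines an $H\underline{\Z_p}$-module. For $A=\Z_p$ or $\F_p$, we write $H^\star(P;\underline A)$ for its $RO(G)$-graded module maps into $H\underline A$.

\begin{thm}\label{odd thm}
Let $X$ be a locally finite based $C_p$-CW complex. Then $X\wedge H\underline{\Z_p}$ is a wedge of strings and bands $P_i$. These are indecomposable, and they are unique up to equivalence and order. For $A=\Z_p$ and for $A=\F_p$,
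\[
\tilde H^\star(X;\underline A)\cong\bigoplus_iH^\star(P_i;\underline A)
\]
as modules over $H^\star(pt;\underline A)$.
\end{thm}

\begin{proof}
We use \cite[Theorems 1.1--1.3]{BT}, which extends work of Burban and Drozd \cite{BD} and others to mixed characteristic. Let $Q$ be a finite quiver, and let $J\subseteq\Z_pQ$ be an ideal generated by paths of length two. Let $\Lambda$ be a quotient of $\Z_pQ/J$, finitely generated as a $\Z_p$-module, in which every path outside $J$ is nonzero. Assume the following.
\begin{enumerate}
\item At most two arrows start at each vertex, and at most two end there. On either side, each arrow has at most one continuation by an arrow that lies in $J$, and at most one that does not.
\item The arrows generate $\rad\Lambda$.
\item We have $\Lambda a\cap\Lambda b=0=a\Lambda\cap b\Lambda$ for distinct arrows $a$ and $b$.
\end{enumerate}
Then $\Lambda$ is a complete gentle algebra in the sense of \cite{BT}. Every complex of finitely generated projective $\Lambda$-modules is homotopy equivalent to a sum of string and band complexes. These are indecomposable, and they are unique up to equivalence and order.

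Take $\Lambda=\End_{\Z_p[G]}(F\oplus E)$. Let $Q$ have vertices $F,E$ and arrows $\delta,\varepsilon,\eta$, and let $J=(\varepsilon\delta,\delta\eta)$. The arrows and the two idempotents generate $\Lambda$ over $\Z_p$. The nontrivial paths outside $J$ are the letters, and these are nonzero. Condition (1) is immediate. The ideal generated by the arrows consists of all maps between $F$ and $E$, the ideal $(p)$ of $\End(E)$, and the ideal $(\delta,N)$ of $\End(F)$. The last two are the maximal ideals of local rings, which proves (2). Condition (3) reduces to $\delta\Z_p[G]\cap\Z_pN=0$, which holds because $\varepsilon(N)=p\ne0$. In a string or band of \cite{BT}, adjacent paths either compose into $J$, or have a common source or target and use different arrows there. For our quiver this says that one is twisted and the other untwisted.

Finite sums of copies of $F$ and $E$ correspond to finitely generated projective $\Lambda$-modules. So the cellular chain complex of $X$ splits as claimed. Reducing modulo $\rad\Lambda$ shows that the $P_i$ lie in nonnegative degrees and have only finitely many vertices in each degree altogether.

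Mapping into $H\underline A$ turns the wedge into a product. For $\alpha\in RO(G)$, the homotopy Mackey functors of $S^\alpha\wedge H\underline A$ lie in a bounded range of degrees. Only the finitely many $P_i$ meeting this range contribute in degree $\alpha$. So the product is a direct sum.
\end{proof}

\begin{remark}
Theorem \ref{odd thm} is less precise than Theorem \ref{main thm}. We have not determined which strings and bands come from spaces, and the modules $H^\star(P;\underline{\F_p})$ may decompose further.
\end{remark}

For $p$ odd, however, the parameter of a band survives in mod $p$ cohomology.

\begin{prop}\label{bands}
Let $p$ be odd and fix $d\ge2$. For each $\F_p[T]$-module $K$ there is a based $G$-CW complex $X_K$ of dimension at most $d+7$, finite if $K$ is finite, with $\tilde H^d(X_K;\underline{\F_p})=K^*$. Every isomorphism between the modules $\tilde H^\star(X_K;\underline{\F_p})$, and every direct sum decomposition of one of them, respects the action of $T$ in degree $d$.
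\end{prop}

\begin{proof}
The standard model of $EG$ has one free cell in each dimension, with boundary maps alternately $\delta$ and $N$. Suspending quotients of its skeleta gives based complexes with one free cell in each dimension of the following ranges, and with these boundary maps from the bottom up:
\[
\begin{array}{llcll}
L\colon[d,d+4],&\delta,N,\delta,N;&\quad&R\colon[d,d+7],&N,\delta,N,\delta,N,\delta,N;\\
L'\colon[d+3,d+7],&N,\delta,N,\delta;&&R'\colon[d+3,d+4],&\delta.
\end{array}
\]
Remove the four top cells. Glue $L$ to $R$ and $L'$ to $R'$ along their bottom cells, and wedge the results. Attach one free $(d+4)$-cell by the sum of the attaching maps of the top cells of $L$ and $R'$. Call the result $W$. Let $\alpha,\alpha'\in\pi_{d+6}W$ be the attaching maps of the top cells of $R$ and $L'$.

Choose a basis of $K$, and lift the nonzero matrix entries of $T$ to integers. Take one copy of $W$ for each basis vector $e$. For each $e$ attach a free $(d+7)$-cell along $e\otimes\alpha+Te\otimes\alpha'$. This is $X_K$.

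The integer-graded cohomology $V=\tilde H^*(X_K/G;\F_p)$ is a module over $H^*(BG;\F_p)=\F_p[x,y]/(y^2)$, where $|y|=1$ and $x=\beta y$. This structure is determined by the $RO(G)$-graded module. Indeed, let $\lambda$ be the rotation representation. The groups $H^{\lambda-j}(pt)$ for $j=0,1,2$ map isomorphically to $H^{\lambda-j}(EG)$, where they are spanned by $xu_\lambda$, $yu_\lambda$ and the unit $u_\lambda$ (see \cite{C}).

The cellular differential of $X_K/G$ vanishes mod $p$. Up to nonzero scalars, the Bockstein $\beta$ is dual to the boundary maps $N$. Multiplication by $y$ is the connecting map for the coefficients $\F_p[G]/(\delta^2)$. Since $N\equiv\delta^{p-1}$ and $p\ge3$, it is dual to the boundary maps $\delta$. Rescale the classes, and multiply $\alpha$ and $\alpha'$ by suitable integers prime to $p$. Then for each $\xi\in K^*$ we have classes, linear in $\xi$, with
\begin{gather*}
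v\xrightarrow{y}a_1\xrightarrow{\beta}a_2\xrightarrow{y}a_3\xrightarrow{\beta}w\xleftarrow{y}v',\\
v\xrightarrow{\beta}b_1\xrightarrow{y}b_2\xrightarrow{\beta}b_3\xrightarrow{y}b_4\xrightarrow{\beta}b_5\xrightarrow{y}b_6\xrightarrow{\beta}\xi,\qquad
v'\xrightarrow{\beta}c_4\xrightarrow{y}c_5\xrightarrow{\beta}c_6\xrightarrow{y}T^*\xi.
\end{gather*}
Here $v$ has degree $d$, the two last terms lie in $V^{d+7}=K^*$, and all other values of $y$ and $\beta$ are zero. As operators, $x=\beta y+y\beta$.

We now recover $T^*$ using only $x$ and $y$. Given $v\in V^d$, choose $u\in V^{d+3}$ with $yu=x^2v$. Since $x^2v=w+b_4$, we get $u=v'+b_3$ up to classes $a_3$, which $x$ kills. So $xu=b_5+c_5$. Choose $b\in V^{d+1}$ with $x^2b-xu\in yV$. Then $b=b_1$ up to classes $a_1$, which $x^2$ kills. Therefore
\[
x^3b=\xi\qquad\text{and}\qquad x^2u-x^3b=T^*\xi,
\]
whatever the choices. These two maps $V^d\to V^{d+7}$ are preserved by module isomorphisms and by projections onto summands. The first is bijective, so the same is true of the operator $T^*$ on $V^d$.
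\end{proof}

Take $K=\F_p[T]/(\pi^m)$ with $\pi\ne T$ irreducible, so that the chain complex of $X_K$ is a band. These finite complexes of bounded dimension have infinitely many distinct indecomposable summands in mod $p$ cohomology, of unbounded rank in degree $d$. By Theorem \ref{main thm}, nothing of the kind happens for $p=2$.

Now take $K=\F_p(T)$. Then $K^*$ is a vector space over $\F_p(T)$, so it has no nonzero finite summand. Hence the cohomology of $X_K$ is neither a sum nor a product of modules that are finite in each degree. So local finiteness cannot be dropped from Theorem \ref{odd thm} for $p$ odd, even for finite-dimensional complexes.

\appendix
\section{Products}\label{products}

We prove Proposition \ref{product} by reducing it to Proposition \ref{dual}.

\begin{lemma}\label{split}
Let $Y'\subseteq Y$ be zigzags. Suppose that for all large $n$ there is a map $r_n\colon Y\to Y'$ defined on the window $[-n,n]$, and that each vector of $Y'$ is fixed by all but finitely many $r_n$. Then $Y^*\cong(Y')^*\times(Y/Y')^*$.
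\end{lemma}

\begin{proof}
Fix a nonprincipal ultrafilter on the positive integers. For $\xi\in(Y'_i)^*$ and $y\in Y_i$, let $\sigma(\xi)(y)\in\F_2$ be the limit of $\xi(r_ny)$ along the ultrafilter. This is bilinear and compatible with the maps of the zigzags. So $\sigma$ is a section of the restriction $Y^*\to(Y')^*$.
\end{proof}

For finite $t$, say that $Y$ has property $R_t$ if it vanishes to the right of $t$ and, among the vertices up to $t$, maps pointing right are injective and maps pointing left are surjective. Say that $Y$ has property $R_\infty$ if all maps pointing right are injective. Let $L_s$ and $L_{-\infty}$ be the mirror image properties.

\begin{proof}[Proof of Proposition \ref{product}]
For finite $t$, the spaces $D_tY_i$ form a subzigzag $D_tY$. Let $DY$ be the union of these. Decompose $Y$ into intervals on a window $[-n,n]$ with $n>t$. There $D_tY$ is the sum of the summands whose right endpoint $b$ satisfies $b\le t$ and is the source of an arrow $b\to b+1$. So Lemma \ref{split} applies to $D_{t-1}Y\subseteq D_tY$. It also applies to $DY\subseteq Y$, with $r_n$ a projection onto $D_{n-1}Y$.

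The resulting splittings give a map
\[
Y^*\longrightarrow(Y/DY)^*\times\prod_{t\in\Z}(D_tY/D_{t-1}Y)^*.
\]
It is bijective at each vertex $i$, because $D_tY_i=0$ for $t<i$ and $(DY_i)^*=\lim_t(D_tY_i)^*$.

On large windows $D_tY/D_{t-1}Y$ is a sum of intervals ending at $t$, so it has property $R_t$. The quotient $Y/DY$ has property $R_\infty$, since $f^{-1}(D_tY_{i+1})=D_tY_i$ for each map $f\colon Y_i\to Y_{i+1}$ and each $t\ge i$.

Apply the mirror image construction to each of these zigzags. On every window, the new pieces are direct summands of the old ones or filtered colimits of such summands. So they keep the property $R_t$. We may therefore assume that $Y$ has properties $L_s$ and $R_t$ for some $s\ge-\infty$ and $t\le\infty$. There are three cases.
\begin{enumerate}
\item Both $s$ and $t$ are finite. Then $Y$ vanishes outside $[s,t]$ and all maps inside are bijective. So $Y$ is a sum of copies of $\F_{[s,t]}$, and $Y^*$ is a product of them.
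\item Both are infinite. Then all maps of $Y^*$ are surjective, and Proposition \ref{dual} applies with any $c$.
\item Exactly one is finite, say $t$. Then every map of $Y^*$ pointing right is surjective. Since $Y^*$ vanishes to the right of $t$, we may redirect the zero maps there to point away from $t$. Proposition \ref{dual} now applies with $c=t$.\qedhere
\end{enumerate}
\end{proof}

\end{document}
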